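\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bd}{\partial}
\newcommand{\clC}{\overline{\C}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

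\title[Fatou components with analytic boundaries]{On periodic Fatou components of entire maps with analytic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which periodic Fatou components of transcendental entire maps can be bounded by an analytic curve. We construct entire maps with an invariant Baker domain whose boundary is a regular real-analytic curve. The map can have any prescribed order $\rho \in [1/2,\infty]$, and this range is optimal. There are examples both of hyperbolic and of parabolic type. Thus the rigidity theorems of Brolin and Azarina do not extend to unbounded curves. On the other hand, we show that no periodic component other than a Baker domain has a free analytic boundary arc, and that the boundary of a periodic component is never contained in an algebraic curve.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

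An entire map $f\colon \C \to \C$ splits the plane into the \emph{Fatou set} $\mathcal F(f)$, which is the largest open set where the iterates $f^n$ form a normal family, and its complement, the \emph{Julia set} $J(f)$. A \emph{Fatou component}, that is, a connected component $U$ of $\mathcal F(f)$, is \emph{periodic} if $f^p(U) \subset U$ for some $p \ge 1$, and \emph{invariant} if one can take $p = 1$. For transcendental $f$, a periodic component is an immediate attracting or parabolic basin, a Siegel disc, or a \emph{Baker domain}, where the iterates tend to infinity (see \cite{Ber93}). We ask when such a component can be bounded by an \emph{analytic curve}. By this we mean the image of the circle or the real line under a proper injective real-analytic map into $\C$ with non-vanishing derivative.

The problem of describing invariant analytic curves goes back to Fatou \cite{Fat20}; see \cite{Ere12} for a recent account. For rational maps, such curves bound a basin only in trivial cases. Brolin \cite[Lemma~9.1]{Bro65} showed that an analytic Jordan curve bounding an invariant attracting basin is a circle. By the work of Zdunik \cite{Zdu90} and Przytycki \cite{Prz06}, the boundary of a simply connected invariant attracting basin is a circle or a circular arc, or else has Hausdorff dimension larger than~$1$. Gao and Xu \cite{GX26} have recently proved the same for parabolic basins.

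Hamilton asked whether a similar alternative holds for entire maps: is the boundary of a Fatou component either a circle or a line, or of dimension larger than~$1$ (see \cite[Problem~2.76]{HL19})? It is now known that further exceptions exist. Siegel discs can be bounded by $C^\infty$ curves \cite{ABC04,Gey08}, and multiply connected wandering domains by $C^1$ curves \cite{Bis18}. Boc Thaler \cite{BT21} realized every bounded Jordan domain as a wandering domain, so among wandering domains all closed analytic curves occur.

For periodic components, the known results on analytic boundaries are negative. Azarina \cite{Aza89} proved that an invariant analytic Jordan curve of a transcendental entire map lies in a Siegel disc, so it cannot bound a Fatou component. Baker and Weinreich \cite{BW91} showed that an unbounded invariant component with a Jordan boundary in the Riemann sphere is a Baker domain on which the map is univalent. Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite{BKMPZ} proved that a component of an attracting basin is not even bounded by a rectifiable curve. Baker domains with Jordan boundaries do exist \cite{BW91,Ber95,BF01}, and Hamilton \cite{Ham96} found rectifiable ones for meromorphic maps. These works leave open the following case of the problems of Fatou and Hamilton, although we have not seen it stated separately in print.

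\begin{question}
Can a periodic Fatou component of a transcendental entire map be bounded by an analytic curve?
\end{question}

We show that the answer is positive, and that examples exist for every order of growth that allows an unbounded periodic component at all. We write $M(r,f) = \max_{|z| = r}|f(z)|$ and $\mathbb H = \{v \in \C: \Re v > 0\}$.

\begin{thmA}
For every $\rho \in [1/2, \infty]$ there exist a transcendental entire map $f$ of order $\rho$, an entire function $\varphi$ and a number $\lambda > 1$ with the following properties.
\begin{enumerate}[$($a$)$]
\item $f(\varphi(v)) = \varphi(\lambda v)$ for $v \in \C$.
\item On $\overline{\mathbb H}$, the function $\varphi$ is injective and proper, and has no critical points.
\item $U = \varphi(\mathbb H)$ is an invariant Baker domain of $f$.
\end{enumerate}
In particular, $\bd U = \varphi(i\R)$ is an analytic curve. Moreover, given an unbounded increasing function $\omega\colon[0,\infty)\to[1,\infty)$, there is such a map $f$ with $\log M(r,f) = O(\sqrt r\,\omega(r))$.
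\end{thmA}

The growth estimate is close to optimal, since a map with $\log M(r,f) = o(\sqrt r)$ has no Baker domains (see Proposition~\ref{prop:facts}).

On an invariant Baker domain where $f$ is univalent, the map is conjugate to a dilation or to a translation of a half-plane. The domain is then said to be of \emph{hyperbolic} or \emph{parabolic type}, respectively (see \cite{BF01}). Theorem~A gives the first type, and the next result gives the second.

\begin{thmB}
There exists a transcendental entire map $f$ of order~$1$ with an invariant Baker domain
\[
U = \{x + iy : y > \gamma(x)\},
\]
where $\gamma\colon \R\to\R$ is a bounded real-analytic function, such that $f|_U$ is conformally conjugate to $w \mapsto w+1$ on the upper half-plane.
\end{thmB}

Our last theorem shows that the remaining cases are rigid, even locally. A domain $U$ has a \emph{free analytic arc} if there is a univalent map $g$ on the unit disc that sends the upper half-disc into $U$ and the interval $(-1,1)$ into $\bd U$.

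\begin{thmC}
Let $U$ be a periodic Fatou component of a transcendental entire map.
\begin{enumerate}[$($a$)$]
\item If $U$ has a free analytic arc, then $U$ is a Baker domain.
\item The boundary of $U$ is not contained in a real algebraic curve.
\end{enumerate}
\end{thmC}

For unbounded components, part~(a) follows at once from \cite{BW91}. For bounded ones it is a local version of Azarina's theorem, and we prove it by Brolin's method of analytic continuation. Together with Proposition~\ref{prop:facts}, the three theorems give a complete answer to the question.

\begin{corD}
Suppose a Fatou component $U$ of period $p$ of a transcendental entire map $f$ is bounded by an analytic curve. Then $U$ is a Baker domain, $f^p$ is univalent on $U$, the curve is not algebraic, and $f$ has order at least $1/2$. Conversely, such components exist for every order in $[1/2,\infty]$, and both the hyperbolic and the parabolic type occur.
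\end{corD}

\begin{remark}
Constructing Fatou components by approximation goes back to Eremenko and Lyubich \cite{EL87}; see also \cite{BZ12} for Baker domains. The idea of forcing a curve into the Julia set by making points with different dynamics accumulate on it is taken from \cite{BT21} and \cite{MRW25}. In those two papers the component is wandering and is chosen in advance. An invariant curve cannot be chosen in advance, since each perturbation of the map destroys its invariance. We therefore let the curve move with the map.
\end{remark}

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and known facts, and Section~\ref{sec:summary} outlines the proof of Theorem~A. The proof itself occupies Sections~\ref{sec:stab}--\ref{sec:limit}. Theorem~B is proved in Section~\ref{sec:B}, and Theorem~C in Section~\ref{sec:C}, which does not depend on the constructions.

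\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\D(z,r)$ for the open disc of centre $z$ and radius $r$, and put $\D = \D(0,1)$ and $\T = \bd\D$. The Riemann sphere is $\clC$. For $b \ge 0$ let
\[
S_b = \{w \in \C : |\Im w| < b\}, \qquad H_b = \{w\in\C : \Im w > -b\}.
\]
We use the even entire function
\[
K(\zeta) = \Big(\frac{\sin \zeta}{\zeta}\Big)^6.
\]
Its zeros are real, $K(0) = 1$, and
\begin{equation}\label{eq:K}
|K(\zeta)| \le C e^{6|\Im \zeta|}(1+|\zeta|)^{-6}, \qquad \zeta \in \C.
\end{equation}
Here and below, $C$ denotes an absolute constant whose value may change from line to line. For $n \in \Z$ define the weight
\[
m_n(w) = \frac{1}{1+|w|^2} + \frac{1}{1+|w-n|^2}.
\]
For all $n$ and $w$ we have
\begin{equation}\label{eq:m}
\sum_{j\in\Z} m_n(w+j) \le 2(1+\pi) < 9, \qquad m_n(w') \le 3 m_n(w) \quad \text{if } |w'-w| \le 1.
\end{equation}

\subsection{Poincar\'e functions}\label{subsec:poincare}
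Let $F$ be entire, with $F(0) = 0$ and $|F'(0)| > 1$. For each $c \neq 0$ there is a unique entire function $L$ such that
\[
L(0) = 0, \qquad L'(0) = c, \qquad L(F'(0)v) = F(L(v))
\]
(see \cite[\S 8]{Mil06}). If $F$ is odd, then $v \mapsto -L(-v)$ has the same three properties, so $L$ is odd.

\subsection{Useful facts on Fatou components}

\begin{proposition}\label{prop:facts}
Let $f$ be a transcendental entire map and let $U$ be an invariant Fatou component of $f$.
\begin{enumerate}[$($a$)$]
\item $U$ is simply connected \textup{(see \cite{Ber93})}.
\item If $U$ is unbounded and is not a Baker domain, then $\infty$ lies in the impression of every prime end of $U$ \textup{\cite[Theorem~1]{BW91}}.
\item If $U$ is a Baker domain bounded by a Jordan curve in $\clC$, then $f$ is univalent on $U$ \textup{\cite[Theorem~4]{BW91}}.
\end{enumerate}
Moreover, for every transcendental entire map $f$ the following hold.
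\begin{enumerate}[$($a$)$]
\setcounter{enumi}{3}
\item If $\log M(r,f) = o(\sqrt r)$, then all periodic Fatou components of $f$ are bounded \textup{\cite{Zhe00}}.
\item $J(f)$ contains no isolated Jordan arc, that is, no open set meets $J(f)$ exactly in an open Jordan arc \textup{(\cite{Top39}; see also \cite[Section~5]{Ber93})}.
\end{enumerate}
\end{proposition}

\section{Summary of the proof of Theorem~A}\label{sec:summary}

We construct an odd entire map $F$ with $F'(0) = e^{1/4}$ and define $f$ by $f(\zeta^2) = F(\zeta)^2$. If $L$ is a Poincar\'e function of $F$ at $0$, then $\Phi(w) = L(e^{w/4})$ is entire and satisfies
\begin{equation}\label{eq:abel}
F(\Phi(w)) = \Phi(w+1).
\end{equation}
Hence the image of $\bd S_\pi$ under $\Phi^2$, together with the point $0$, is invariant under $f$ and has an analytic parameterization, whatever the map $F$ is. Our task is to arrange that $\Phi^2$ is injective and regular on $\overline{S_\pi}$, and that $\Phi^2(S_\pi)$ is a whole Fatou component.

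The map $F$ is a limit of maps $F_k$. Each of them is asymptotic to $\zeta \mapsto \zeta+1$ in a right half-strip, and comes with a univalent solution $\Phi_k$ of \eqref{eq:abel} on a strip $S_{b_k}$, where $b_k > \pi$. In Section~\ref{sec:stab} we show that such a solution survives, on a narrower strip, under perturbations that are small and summable along orbits. In Section~\ref{sec:model} we use this to obtain $F_0$ from an explicit model that is not entire.

The inductive step is in Section~\ref{sec:step}. Far to the right, the domain $\Phi_k(S_{b_k})$ is asymptotically $1$-periodic. Runge's theorem therefore gives a trigonometric polynomial that is tiny on the image of a narrower strip and has prescribed values at two points just outside it. We multiply this polynomial by $K$, translate the product far to the right, and add it to $F_k$ in an odd way. This creates two fixed points close to $\Phi_k(\bd S_\pi)$. The perturbation has exponential type, which gives the growth estimate.

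In Section~\ref{sec:limit} we pass to the limit. Modulo integer translations, the fixed points approach every part of the boundary curve. A normality argument then shows that the Baker domain does not extend across this curve.

\section{Stability of conjugacies to the translation}\label{sec:stab}

\begin{lemma}\label{lem:stab}
Let $0 < b' < b$, and let $(G,G')$ be either $(S_b, S_{b'})$ or $(H_b,H_{b'})$. For every $\varepsilon > 0$ there is $\eta > 0$, depending only on $\varepsilon$ and $b - b'$, with the following property. Suppose $\Phi$ is univalent on $G$, the map $F$ is entire, and for some $n \in \Z$,
\begin{equation}\label{eq:small}
|F(\Phi(w)) - \Phi(w+1)| \le \eta\, m_n(w)\, |\Phi'(w+1)|, \qquad w \in G.
\end{equation}
Then there is a holomorphic map $\theta\colon G' \to G$ such that
\begin{enumerate}[$($a$)$]
\item $F(\Phi(\theta(w))) = \Phi(\theta(w+1))$ for $w \in G'$,
\item $|\theta - \id| < \varepsilon$ and $|\theta' - 1| < \varepsilon$ on $G'$,
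\item as $j \to +\infty$ through the integers, $\theta(w-j) + j \to w$ and $\theta(w+j) - j$ converges, both locally uniformly on $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta = \frac14\min(1, b-b')$, and let $G_s$ denote the open $s$-neighbourhood of $G'$. Choose $\eta > 0$ with $135\eta/\delta < \min(\varepsilon, 1/2)$.

For $w \in G_{3\delta}$ and $0 < s \le \delta$, Koebe's one-quarter theorem gives
\[
\D\big(\Phi(w+1), \tfrac14 s\,|\Phi'(w+1)|\big) \subset \Phi(\D(w+1,s)).
\]
Take $s = 5\eta m_n(w) \le 10\eta$. By \eqref{eq:small}, the function
\[
e(w) = \Phi^{-1}(F(\Phi(w))) - w - 1
\]
is well defined and holomorphic on $G_{3\delta}$, and $|e| \le 5\eta m_n$. By \eqref{eq:m} and Cauchy's estimate,
\begin{equation}\label{eq:e}
|e(u)| \le 15\eta\, m_n(w), \quad |e'(u)| \le \frac{15\eta}{\delta}\, m_n(w) \qquad \text{for } w \in G_\delta,\ |u-w| \le \delta.
\end{equation}

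On the space of holomorphic functions $\psi$ on $G_\delta$ with $|\psi| \le \delta$, equipped with the supremum metric, consider the operator
\begin{equation}\label{eq:T}
(\mathcal T\psi)(w) = \sum_{j=1}^\infty e\big(w - j + \psi(w-j)\big).
\end{equation}
By \eqref{eq:m} and \eqref{eq:e}, the series converges locally uniformly, $|\mathcal T\psi| \le 135\eta < \delta$, and $\mathcal T$ has Lipschitz constant at most $135\eta/\delta < 1/2$. Let $\psi$ be the fixed point of $\mathcal T$ and put $\theta = \id + \psi$. Then
\[
\psi(w+1) = \psi(w) + e(\theta(w)),
\]
which is (a). The bound $|\psi| \le 135\eta$ on $G_\delta$ and Cauchy's estimate give (b). Finally,
\[
|\psi(w-j)| \le 15\eta\sum_{l > j} m_n(w-l), \qquad |\psi(w+j+1) - \psi(w+j)| \le 15 \eta\, m_n(w+j),
\]
which gives (c).
\end{proof}

\section{The model and the initial map}\label{sec:model}

\subsection{The model}
Let $\arsinh$ be the principal branch, defined outside the two rays $\pm i[1,\infty)$. Set
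\[
\Phi_*(w) = 4\arsinh\Big(\frac{e^{w/4}}{2}\Big), \qquad F_*(\zeta) = 4 \arsinh\Big(e^{1/4}\sinh\frac{\zeta}{4}\Big).
\]
The function $\Phi_*$ is univalent on $S_{2\pi}$ and has positive real part there. If $x > 0$ and $|y| < \pi/2$, then $\tan(\arg\sinh(x+iy)) = \coth x\tan y$, so $|y| \le |\arg \sinh(x+iy)|$. Therefore
\begin{equation}\label{eq:image}
\Phi_*(S_{7/2}) \subset S_{7/2} \cap \mathbb H.
\end{equation}
We have $\Phi_*'(w) = e^{w/4}(4 + e^{w/2})^{-1/2}$. This function is bounded and has no zeros on $\overline{S_{7/2}}$. Uniformly on this strip,
\begin{equation}\label{eq:asymp}
\begin{aligned}
&\Phi_*(w) - w \to 0, &&\Phi_*'(w) \to 1 &&\text{as } \Re w \to +\infty,\\
&\Phi_*(w) \sim 2e^{w/4}, &&\Phi_*'(w) \sim \tfrac12 e^{w/4} &&\text{as } \Re w \to -\infty.
\end{aligned}
\end{equation}

For $\zeta \in S_{2\pi}$, the number $\sinh(\zeta/4)$ is purely imaginary only if $\zeta$ is. Since $e^{1/4}\sin(7/8) < 0.99$, the map $F_*$ is holomorphic on a strip slightly wider than $S_{7/2}$. It is odd, $F_*'(0) = e^{1/4}$, and
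\[
F_*(\Phi_*(w)) = \Phi_*(w+1), \qquad w \in S_{7/2}.
\]
On the wider strip, $F_*(\zeta) = \zeta + 1 + O(e^{-\Re\zeta/2})$ as $\Re \zeta \to +\infty$. By oddness and Cauchy's estimate,
\begin{equation}\label{eq:F''}
|F_*''(\zeta)| \le C(1+|\zeta|)^{-2}, \qquad \zeta \in S_{7/2}.
\end{equation}

\subsection{Admissible triples}

\begin{definition}[{\bf Admissible triple}]\label{def:adm}
A triple $(F,\Theta,b)$ with $b \in (\pi, 3.3]$ is \emph{admissible} if the following hold.
\begin{enumerate}[(A1)]
\item $F$ is an odd entire map, $F'(0) = e^{1/4}$, and $F(\zeta) - \zeta \to 1$ as $\Re\zeta \to +\infty$, uniformly on $S_{7/2}$.
\item $\Theta$ is holomorphic on $S_b$, with $\sup|\Theta - \id| < 1/10$ and $\sup|\Theta'-1| < 1/2$.
\item As $j \to +\infty$ through the integers, $\Theta(w-j) + j \to w$ and $\Theta(w+j) - j$ converges to a function $\chi(w)$, both locally uniformly on $S_b$.
\item The function $\Phi = \Phi_*\circ\Theta$ satisfies \eqref{eq:abel} on $S_b$.
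\end{enumerate}
\end{definition}

Since $S_b$ is convex, (A2) gives $|\Theta(w) - \Theta(w')| \ge |w-w'|/2$. Also $\Theta(S_b) \subset S_{3.4}$. Hence $\Phi$ is well defined and univalent, and by \eqref{eq:image} it takes values in $S_{7/2}\cap\mathbb H$. Put
\[
\mu(\zeta) = \frac{|\zeta|^3}{(1+|\zeta|)^5}.
\]
By \eqref{eq:asymp} and (A2), for $w \in S_b$ we have
\begin{equation}\label{eq:mu}
\mu(\Phi(w)) \le C\,\frac{|\Phi'(w+1)|}{1+|w|^2}
\end{equation}
and
\begin{equation}\label{eq:right}
|\Phi(w) - w| \le C, \quad |\Phi'(w+1)| \ge 1/C \qquad \text{if } \Re w \ge 0.
\end{equation}
The estimate \eqref{eq:mu} also holds for $\Phi = \Phi_*$ on $S_{7/2}$.

\begin{lemma}[{\bf Existence of the initial map}]\label{lem:base}
Let $E$ be an even entire function that is bounded on $S_{7/2}$. There are an admissible triple $(F_0,\Theta_0,b_0)$ and a number $\kappa > 0$ such that $F_0(\zeta) - \kappa\zeta^3K(\zeta)E(\zeta)$ has exponential type.
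\end{lemma}

\begin{proof}
Let $c = \int_\R K(t)\,dt$. For $N \ge 1$ define
\[
G_N(\zeta) = \frac Nc\int_\R K(N(\zeta - t))\,F_*(t)\,dt.
\]
Since $|F_*(t)| \le C(1+|t|)$ on $S_{7/2}$, the estimate \eqref{eq:K} shows that $G_N$ is an odd entire function of exponential type. For $\zeta \in S_{7/2}$, we move the line of integration to $\Im t = \Im \zeta$ and use that $K$ is even. This gives
\[
G_N(\zeta) - F_*(\zeta) = \frac1c\int_\R K(s)\Big(F_*\Big(\zeta - \frac sN\Big) - F_*(\zeta) + \frac sN F_*'(\zeta)\Big)\,ds.
\]
By \eqref{eq:F''}, the expression in brackets has modulus at most $CN^{-2}s^2(1+|s|)^2(1+|\zeta|)^{-2}$. Hence
\[
|G_N(\zeta) - F_*(\zeta)| \le CN^{-2}(1+|\zeta|)^{-2}, \qquad \zeta \in S_{7/2}.
\]
In particular, $|G_N'(0) - e^{1/4}| \le CN^{-2}$. Put
\[
F_0(\zeta) = G_N(\zeta) - \big(G_N'(0) - e^{1/4}\big)\zeta K(\zeta) + N^{-2}\zeta^3K(\zeta)E(\zeta).
\]
Then $F_0$ satisfies (A1). The function $F_0 - F_*$ is odd and has derivative $0$ at the origin, so it vanishes there to order at least~$3$. Applying the Schwarz lemma on $\D$, we obtain $|F_0 - F_*| \le C_EN^{-2}\mu$ on $S_{7/2}$, where $C_E$ does not depend on $N$.

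By \eqref{eq:image} and \eqref{eq:mu}, the condition \eqref{eq:small} holds for $F = F_0$,  $\Phi = \Phi_*$, $G = S_{7/2}$ and $n = 0$, with $\eta$ as small as we wish if $N$ is large. Apply Lemma~\ref{lem:stab} with $G' = S_{3.3}$ and $\varepsilon = 1/20$. We take $\Theta_0 = \theta$, $b_0 = 3.3$ and $\kappa = N^{-2}$.
\end{proof}

\section{Creating fixed points near the boundary}\label{sec:step}

From now on, we fix an unbounded increasing function $\omega\colon[0,\infty)\to[1,\infty)$.

\begin{lemma}[{\bf The inductive step}]\label{lem:step}
Let $(F,\Theta,b)$ be admissible, $\Phi = \Phi_*\circ\Theta$, $x \in [0,1]$ and $\varepsilon > 0$. Then there are an admissible triple $(\tilde F,\tilde\Theta,\tilde b)$ with $\tilde b < b$ and an integer $n > 1/\varepsilon$ such that
\begin{enumerate}[$($a$)$]
\item $|\tilde F(\zeta) - F(\zeta)| \le \varepsilon\exp(|\zeta|\,\omega(|\zeta|))$ for $\zeta\in\C$,
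\item $|\tilde\Theta - \Theta| < \varepsilon$ on $S_{\tilde b}$,
\item $\tilde F$ has fixed points $p^+$ and $p^-$ with $|p^\pm - \Phi(n + x \pm \pi i)| < \varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi < \tilde b < b_1 < b_2 < b_3 < b$ with $b_3 - \pi < \varepsilon/3$. Next choose $\varepsilon' \in (0, b_1 - \tilde b)$ so small that for every holomorphic map $\theta\colon S_{\tilde b} \to S_{b_1}$ with $|\theta - \id| < \varepsilon'$ and $|\theta'-1| < \varepsilon'$, the composition $\Theta\circ\theta$ satisfies (A2) and (b). This is possible because the inequalities in (A2) are strict. Let $\eta$ be the number that Lemma~\ref{lem:stab} assigns to $\varepsilon'$ and $b_1 - \tilde b$.

\medskip\noindent
\emph{Step 1: the perturbation.}
The function $\chi$ from (A3) satisfies
\[
\chi(w+1) = \chi(w)+1, \qquad |\chi - \id| \le 1/10, \qquad |\chi'-1| \le 1/2.
\]
In particular, it is univalent on $S_b$. By \eqref{eq:asymp},
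\begin{equation}\label{eq:chi}
\Phi(w+j) - j \to \chi(w) \qquad \text{locally uniformly on } S_b \text{ as } j \to +\infty.
\end{equation}
The set
\[
A = \{e^{2\pi i\chi(w)} : w \in \overline{S_{b_2}}\}
\]
is a closed topological annulus that separates $0$ from $\infty$. Let $q^\pm = \chi(x \pm ib_3)$. These are non-real points of $S_{7/2}$, so $K(q^\pm) \neq 0$. The points $t^\pm = e^{2\pi i q^\pm}$ are distinct and lie outside $A$.

The complement of $A \cup\{t^+,t^-\}$ in $\clC$ has two components, one containing $0$ and the other $\infty$. Let $\eta' > 0$ be a small number, to be fixed in Step~2. By Runge's theorem, followed by a small affine correction, there is a Laurent polynomial $P$ with
\[
|P| < \eta' \quad \text{on } A, \qquad P(t^\pm) = -1/K(q^\pm).
\]
Define $h(\zeta) = K(\zeta)P(e^{2\pi i\zeta})$. Then $h(q^\pm) = -1$. By \eqref{eq:K}, there are constants $C_h,\tau > 0$ with
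\begin{equation}\label{eq:h}
|h(\zeta)| \le C_h\,e^{\tau|\Im\zeta|}(1+|\zeta|)^{-6}, \qquad \zeta\in\C.
\end{equation}
For a positive integer $n$ put
\[
D_n(\zeta) = h(\zeta - n) - h(-\zeta-n) - 2h'(-n)\,\zeta K(\zeta), \qquad \tilde F = F + D_n.
\]
The function $D_n$ is odd, $D_n'(0) = 0$, and $D_n(\zeta) \to 0$ as $\zeta \to \infty$ in $S_{7/2}$. So $\tilde F$ satisfies (A1).

By \eqref{eq:h}, as $n \to \infty$ we have $h'(-n) \to 0$ and $D_n \to 0$ locally uniformly. Moreover, $|D_n(\zeta)| \le C_h'e^{\tau'|\zeta|}$ with $C_h'$ and $\tau'$ independent of $n$. Since $\omega$ tends to infinity, (a) holds for all large $n$.

\medskip\noindent
\emph{Step 2: the new conjugacy.}
We claim that for large $n$,
\begin{equation}\label{eq:Dn}
|D_n(\Phi(w))| \le \eta\, m_n(w)\,|\Phi'(w+1)|, \qquad w \in S_{b_1}.
\end{equation}
The open set $\chi(S_{b_2})$ contains the image under $\chi$ of the rectangle $[0,1]\times[-b_1,b_1]$. By \eqref{eq:chi}, there is $x_0 \ge 0$, independent of $P$ and $n$, such that
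\[
e^{2\pi i\Phi(w)} \in A \qquad \text{for } w \in S_{b_1},\ \Re w \ge x_0.
\]
Let $w \in S_{b_1}$ and $\zeta = \Phi(w)$. Below, $o(1)$ refers to $n \to \infty$ with $P$ fixed, and is uniform in $w$.

If $\Re w \le x_0$, then $\zeta$ lies in a fixed bounded set. The functions $D_n$ vanish to order at least~$3$ at $0$ and tend to $0$ locally uniformly, so $|D_n(\zeta)| \le o(1)\mu(\zeta)$. In this case \eqref{eq:Dn} follows from \eqref{eq:mu}.

Now let $\Re w \ge x_0$. Since $n$ is an integer, $|P(e^{2\pi i(\zeta - n)})| < \eta'$. By \eqref{eq:K} and \eqref{eq:right},
\[
|h(\zeta - n)| \le C\eta'\,\frac{|\Phi'(w+1)|}{1+|w-n|^2}.
\]
The constant $C$ is absolute, and we fix $\eta' = \eta/C$. As $\Re\zeta > 0$, we have $|\zeta + n| \ge \max(n,|\zeta|)$. Hence \eqref{eq:K}, \eqref{eq:h} and \eqref{eq:right} give
\[
|h(-\zeta-n)| + 2|h'(-n)\,\zeta K(\zeta)| \le \frac{o(1)}{(1+|\zeta|)^2} \le o(1)\,\frac{|\Phi'(w+1)|}{1+|w|^2}.
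\]
Adding the two estimates proves \eqref{eq:Dn}.

By (A4), the estimate \eqref{eq:Dn} is the condition \eqref{eq:small} for $\tilde F$ and $\Phi$ on $G = S_{b_1}$. Let $\theta\colon S_{\tilde b}\to S_{b_1}$ be given by Lemma~\ref{lem:stab}, and put $\tilde\Theta = \Theta\circ\theta$. Then (A2) and (b) hold by the choice of $\varepsilon'$, and (A4) is part~(a) of that lemma. Finally,
\[
\tilde\Theta(w \pm j) \mp j = \Theta(w_j \pm j) \mp j, \qquad \text{where } w_j = \theta(w\pm j) \mp j.
\]
So (A3) for $\tilde\Theta$ follows from (A3) for $\Theta$ and part~(c) of the lemma. Thus $(\tilde F,\tilde\Theta,\tilde b)$ is admissible.

\medskip\noindent
\emph{Step 3: the fixed points.}
By (A1) for $F$ and \eqref{eq:h},
\[
(F + D_n)(\zeta+n) - (\zeta+n) \to 1 + h(\zeta) \qquad \text{locally uniformly on } S_{7/2}.
\]
The limit vanishes at $q^\pm$, and by \eqref{eq:h} it does not vanish identically. By Hurwitz's theorem, $\tilde F$ has fixed points $p^\pm = n + q^\pm + o(1)$. On the other hand, \eqref{eq:chi} gives $\Phi(n+x\pm\pi i) = n + \chi(x\pm\pi i) + o(1)$, and
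\[
|\chi(x\pm\pi i) - q^\pm| \le \tfrac32(b_3-\pi) < \varepsilon/2.
\]
So (c) holds for large $n$.
\end{proof}

\section{Passing to the limit and proof of Theorem~A}\label{sec:limit}

Let $(F_0,\Theta_0,b_0)$ be given by Lemma~\ref{lem:base}, for a function $E$ to be chosen at the end of this section. Fix a sequence $(x_k)_{k \ge 1}$ dense in $[0,1]$. For $k \ge 1$, apply Lemma~\ref{lem:step} to the triple number $k-1$, with $x = x_k$ and $\varepsilon = \varepsilon_k \le 2^{-k}$. This gives an admissible triple $(F_k,\Theta_k,b_k)$, an integer $n_k > 2^k$ and two fixed points of $F_k$.

Around each of these two points draw a circle of radius less than $2^{-k}$ on which $F_k$ has no fixed point. We choose each $\varepsilon_l$ with $l > k$ so small that on both circles
\[
|F_l - F_{l-1}| < 2^{-l}\min|F_k - \id|,
\]
where the minimum is taken over the two circles. This imposes finitely many conditions on each $\varepsilon_l$.

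The maps $F_k$ converge locally uniformly to an odd entire map $F$ with $F'(0) = e^{1/4}$ and
\begin{equation}\label{eq:growth}
|F(\zeta) - F_0(\zeta)| \le \exp(|\zeta|\,\omega(|\zeta|)).
\end{equation}
The maps $\Theta_k$ converge uniformly on $\overline{S_\pi}$ to a map $\Theta$. On $\overline{S_\pi}$ we have
\begin{equation}\label{eq:Theta}
|\Theta - \id| \le \tfrac1{10}, \qquad |\Theta(w) - \Theta(w')| \ge \tfrac12|w-w'|, \qquad \lim_{j\to+\infty}(\Theta(w-j)+j) = w,
\end{equation}
and $\Phi = \Phi_*\circ\Theta$ satisfies \eqref{eq:abel}. By Rouch\'e's theorem, $F$ has a fixed point inside each of the circles drawn above. Since $\Phi_*$ is Lipschitz on $S_{7/2}$, these fixed points $p_k^\pm$ satisfy
\begin{equation}\label{eq:pk}
p_k^\pm - \Phi(n_k + x_k \pm \pi i) \to 0 \qquad \text{as } k \to \infty.
\end{equation}
In particular, $F$ has infinitely many fixed points. As it is not the identity, it is transcendental.

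\begin{lemma}\label{lem:L}
Let $L$ be the Poincar\'e function of $F$ at $0$ with $L'(0) = 2$. Then $\Phi(w) = L(e^{w/4})$ for $w \in \overline{S_\pi}$.
\end{lemma}

\begin{proof}
Let $L^{-1}$ be the local inverse of $L$ that fixes $0$. Near $0$ it satisfies $L^{-1}\circ F = e^{1/4}L^{-1}$. Fix $w \in \overline{S_\pi}$. By \eqref{eq:asymp} and \eqref{eq:Theta}, we have $\Phi(w-j) \sim 2e^{(w-j)/4}$ as $j \to+\infty$. Hence the numbers
\[
e^{-(w-j)/4}\,L^{-1}(\Phi(w-j))
\]
are defined for large $j$ and tend to $1$. By \eqref{eq:abel}, they do not depend on $j$ when $j$ is large. Thus $\Phi(w-j) = L(e^{(w-j)/4})$ for large $j$, and we apply $F^j$ to both sides.
\end{proof}

We use the formula of Lemma~\ref{lem:L} to extend $\Phi$ to an entire function satisfying \eqref{eq:abel}. By \eqref{eq:Theta}, this function is injective on $\overline{S_\pi}$ and
\begin{equation}\label{eq:der}
|\Phi'(w)| \ge \tfrac12|\Phi_*'(\Theta(w))| > 0, \qquad w \in \overline{S_\pi}.
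\end{equation}

\begin{lemma}[{\bf Maximality of the strip}]\label{lem:max}
Let $w_0 \in \bd S_\pi$. There is no disc $\Delta$ centred at $w_0$ such that $\Phi(w+j) \to \infty$ as $j \to +\infty$ for all $w \in \Delta$.
\end{lemma}

\begin{proof}
Suppose such a disc exists. Translating it by an integer, we may assume $w_0 = x \pm \pi i$ with $x\in[0,1]$. We treat the sign $+$, the other case being the same.

By \eqref{eq:abel}, if $\Phi(w+n)$ is a fixed point of $F$, then the sequence $\Phi(w+j)$ is eventually constant. Therefore, on $\Delta$ the function
\[
g_k(w) = \Phi(w+n_k) - n_k
\]
omits the two values $a_k^\pm = p_k^\pm - n_k$. Pass to a subsequence along which $x_k \to x$. By \eqref{eq:asymp}, \eqref{eq:Theta} and \eqref{eq:pk}, we may also assume $a_k^\pm \to a^\pm$, where $|a^\pm - (x\pm\pi i)| \le 1/10$. In particular, $a^+ \neq a^-$.

The functions $(g_k - a_k^+)/(a_k^- - a_k^+)$ omit $0$ and $1$, and the numbers $g_k(w_0)$ are bounded. By Montel's theorem, a further subsequence of $(g_k)$ converges locally uniformly on $\Delta$ to a holomorphic function $g$. By \eqref{eq:der} and \eqref{eq:asymp}, we have $|g'(w_0)| \ge 1/2$, so $g$ is not constant. By \eqref{eq:pk},
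\[
g(w_0) = \lim_{k\to\infty} g_k(x_k+\pi i) = a^+.
\]
Hurwitz's theorem now shows that $g_k - a_k^+$ has a zero in $\Delta$ for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\rm A]
Since $F$ and $L$ are odd, the relations
\[
f(\zeta^2) = F(\zeta)^2, \qquad \varphi(v^2) = L(v)^2
\]
define entire functions $f$ and $\varphi$, and $f$ is transcendental. They satisfy (a) with $\lambda = e^{1/2}$. Furthermore, $\varphi(0) = 0$, $\varphi'(0) = 4$ and
\[
\varphi(e^{w/2}) = \Phi(w)^2.
\]
The map $w \mapsto e^{w/2}$ is a bijection of $\overline{S_\pi}$ onto $\overline{\mathbb H}\setminus\{0\}$. On $\overline{S_\pi}$, the function $\Phi$ is injective, has no critical points, and takes values in $\mathbb H$ by \eqref{eq:image}. Moreover, $\Phi(w) - w$ stays bounded as $\Re w\to+\infty$ in this strip. This proves (b). It follows that $U = \varphi(\mathbb H)$ is a domain whose boundary is the analytic curve $\varphi(i\R)$.

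By (a) and (b), we have $f(U) = U$ and $f^j \to \infty$ locally uniformly on $U$. So $U$ is contained in an invariant Baker domain $U^*$. If $U^* \neq U$, then $U^*$ contains a point of $\bd U$. This point is not the fixed point $0$, so it equals $\Phi(w_0)^2$ for some $w_0 \in \bd S_\pi$. For $w$ near $w_0$ we then get $\Phi(w+j)^2 = f^j(\Phi(w)^2) \to \infty$, contrary to Lemma~\ref{lem:max}. This proves (c).

It remains to discuss the growth. Note that $M(r,f) = M(\sqrt r,F)^2$. If we take $E = 0$ in Lemma~\ref{lem:base}, then $F_0$ has exponential type, and \eqref{eq:growth} gives
\[
\log M(r,f) = O(\sqrt r\,\omega(\sqrt r)) = O(\sqrt r\,\omega(r)).
\]
For $\omega(r) = \log(e+r)$, this and Proposition~\ref{prop:facts}(d) show that $f$ has order exactly $1/2$.

For $\rho > 1/2$ we keep this $\omega$ and change $E$. If $\rho < \infty$, let $E(\zeta) = E_{1/\rho}(-\zeta^2)$, where $E_{1/\rho}$ is the Mittag-Leffler function. The latter has order $\rho$ and is bounded in a sector around the negative real axis. If $\rho = \infty$, let $E(\zeta) = \exp(\exp(-\zeta^2))$. In both cases $E$ is even, is bounded on $S_{7/2}$, and has order $2\rho > 1$. By Lemma~\ref{lem:base} and \eqref{eq:growth}, the function $F - \kappa\zeta^3KE$ has order at most~$1$. Hence $F$ has order $2\rho$, and $f$ has order $\rho$.
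\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

We repeat the construction with half-planes in place of strips and with the model $z \mapsto z+1$. No symmetry is needed. The only new point is the analyticity of the limit curve, since there is no Poincar\'e function. Let $\omega(r) = \log(e+r)$ and
\[
Q = \{z \in H_3 : \Re z < 1\}.
\]
In this section, a triple $(f,\Phi,b)$ with $b \in (0,1]$ is called admissible if
\begin{itemize}
\item $f$ is entire and $f(z) - z \to 1$ as $\Re z\to+\infty$, uniformly on $H_3$,
\item $\Phi$ satisfies the conditions (A2) and (A3) on $H_b$, with a limit function $\chi$,
\item $f(\Phi(w)) = \Phi(w+1)$ on $H_b$.
\end{itemize}
The triple $(z+1,\id,1)$ is admissible.

\begin{lemma}\label{lem:stepB}
Let $(f,\Phi,b)$ be admissible, $x\in[0,1]$ and $\varepsilon > 0$. Then there are an admissible triple $(\tilde f,\tilde\Phi,\tilde b)$ with $\tilde b < b$ and an integer $n > 1/\varepsilon$ such that
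\begin{enumerate}[$($a$)$]
\item $|\tilde f(z) - f(z)|$ is at most $\varepsilon\exp(|z|\,\omega(|z|))$ on $\C$, and at most $\varepsilon/(1+|z|^2)$ on $Q$,
\item $|\tilde\Phi - \Phi| < \varepsilon$ on $H_{\tilde b}$,
\item $\tilde f$ has a fixed point within distance $\varepsilon$ of $\Phi(n+x)$, and one within distance $\varepsilon$ of $\Phi(n+x+\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0 < \tilde b < b_1 < b_2 < b_3 < b$ with $b_3 < \varepsilon/3$, and choose $\varepsilon'$ and $\eta$ as in the proof of Lemma~\ref{lem:step}. We take $b_3$ so that the points
\[
q^+ = \chi(x - ib_3), \qquad q^- = \chi(x+\tfrac12-ib_3)
\]
are not zeros of $K$. The set $A = \{0\}\cup\{e^{2\pi i\chi(w)} : w\in\overline{H_{b_2}}\}$ is a closed Jordan disc, and the points $t^\pm = e^{2\pi iq^\pm}$ are distinct and lie outside it. By Runge's theorem, for each $\eta' > 0$ there is a polynomial $P$ with $|P| < \eta'$ on $A$ such that the function
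\[
h(z) = K(z)\,e^{2\pi iz}\,P(e^{2\pi iz})
\]
satisfies $h(q^\pm) = -1$. Put $\tilde f(z) = f(z) + h(z-n)$.

Since $2\pi > 6$, the estimate \eqref{eq:K} gives $|K(z)e^{2\pi iz}| \le C(1+|z|)^{-6}$ on $H_3$. Hence $|h(z)| \le C_h(1+|z|)^{-6}$ on $H_3$. For each fixed $X > 0$ it follows that, as $n \to \infty$,
\begin{equation}\label{eq:left}
|h(z-n)| \le \frac{o(1)}{1+|z|^2} \qquad \text{uniformly for } z\in H_3,\ \Re z\le X.
\end{equation}
Also, $h$ satisfies a bound of the form \eqref{eq:h}. So (a) holds for large $n$.

There is $x_0 \ge 0$ such that $e^{2\pi i\Phi(w)}\in A$ whenever $w\in H_{b_1}$ and $\Re w\ge x_0$. Indeed, for $\Im w \le 1$ this follows from (A3), as before. For $\Im w \ge 1$ it follows from (A2), because $\chi(H_{b_2})$ contains the half-plane $\{\Im z > 1/2\}$ by Rouch\'e's theorem. For such $w$ we get
\[
|h(\Phi(w) - n)| \le \frac{C\eta'}{1+|w-n|^2}.
\]
For $\Re w \le x_0$ we use \eqref{eq:left}. Since $|\Phi'| > 1/2$, the condition \eqref{eq:small} holds for $\tilde f$ on $G = H_{b_1}$ if $\eta' = \eta/(2C)$ and $n$ is large. Lemma~\ref{lem:stab} gives a map $\theta$ on $H_{\tilde b}$, and we put $\tilde\Phi = \Phi\circ\theta$. Admissibility, (b) and (c) follow as in Steps~2 and~3 of the proof of Lemma~\ref{lem:step}.
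\end{proof}

\begin{proof}[Proof of Theorem~\rm B]
Starting from $(z+1,\id,1)$, apply Lemma~\ref{lem:stepB} repeatedly as in Section~\ref{sec:limit}, with $\varepsilon_k \le 2^{-k}/100$. We obtain an entire map $f$ of order at most $1$ and a map $\Phi$ on $\overline{H_0}$. The map $\Phi$ satisfies \eqref{eq:Theta} and $f(\Phi(w)) = \Phi(w+1)$, and it is holomorphic on $H_0$ with $|\Phi'-1|\le1/2$. Moreover, $f$ has fixed points $p_k^\pm$ with
\begin{equation}\label{eq:pkB}
p_k^+ - \Phi(n_k+x_k) \to 0, \qquad p_k^- - \Phi(n_k+x_k+\tfrac12) \to 0,
\end{equation}
so $f$ is transcendental. Finally, the function $e(z) = f(z) - z - 1$ satisfies
\[
|e(z)| \le \frac{1}{100(1+|z|^2)}, \qquad z \in Q.
\]

We show that $\Phi$ extends holomorphically across $\R$. Let $Q' = \{w\in H_2 : \Re w < 0\}$. For $w \in Q'$ and $|u-w|\le1/2$, Cauchy's estimate gives
\[
|e(u)| \le \frac{3}{100(1+|w|^2)}, \qquad |e'(u)| \le \frac{6}{100(1+|w|^2)}.
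\]
Therefore, on any subset of $Q'$ that is invariant under $w\mapsto w-1$, the operator \eqref{eq:T} is a contraction of the space of functions bounded by $1/2$. On $Q'$ it preserves holomorphic functions, so its fixed point $\psi$ there is holomorphic. On $Q'\cap\overline{H_0}$, the function $\Phi - \id$ is also a fixed point. Indeed,
\[
\Phi(w) - w = \Phi(w-l) - (w-l) + \sum_{j=1}^{l}e(\Phi(w-j)),
\]
and $\Phi(w-l) - (w-l) \to 0$ as $l\to\infty$. By uniqueness, $\Phi = \id+\psi$ on $Q'\cap\overline{H_0}$. The formula $\Phi(w) = f^j(\Phi(w-j))$ now extends $\Phi$ holomorphically to $H_2$.

By continuity, $|\Phi'-1|\le1/2$ on $\R$. Hence $\Phi(\R)$ is the graph of a real-analytic function $\gamma$ with $|\gamma|\le1/10$, and $U = \Phi(H_0)$ is the domain above this graph. The domain $U$ is contained in an invariant Baker domain. The proof of Lemma~\ref{lem:max} applies to every $w_0\in\R$, with \eqref{eq:pkB} in place of \eqref{eq:pk}; the two omitted values now satisfy $|a^+ - a^-| \ge 3/10$. So $U$ is the whole Baker domain. The function $e$ is non-constant and is bounded on $U$, which contains a half-plane. By the Phragm\'en--Lindel\"of principle, the order of $f$ is exactly~$1$.
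\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

Replacing $f$ by an iterate, we may assume that $U$ is invariant. Let $\psi\colon\D\to U$ be a Riemann map. Denote by $I$ the open set of points of $\T$ across which $\psi$ extends holomorphically.

\begin{proof}[Proof of Theorem~\rm C(a)]
Let $g$ be as in the definition of a free analytic arc. The modulus of $\psi^{-1}\circ g$ tends to $1$ at the interval $(-1,1)$, so this map extends across the interval by reflection. Inverting the extension near a non-critical point of the interval, we see that $I \neq \emptyset$.

Suppose $U$ is not a Baker domain. The impression of a prime end given by a point of $I$ is a single finite point. By Proposition~\ref{prop:facts}(b), the domain $U$ is bounded. Hence $f\colon U\to U$ is proper, and
\[
B = \psi^{-1}\circ f\circ\psi
\]
is a finite Blaschke product. If $U$ is an attracting basin or a Siegel disc, we normalize $\psi$ so that $B(0) = 0$. We derive a contradiction in three steps.

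\medskip\noindent
\emph{Step 1: $I = \T$.}
The map $B$ has no critical points on $\T$, so the formula $\psi = f\circ\psi\circ B^{-1}$ shows that $B(I)\subset I$. If $U$ is a Siegel disc, then $B$ is an irrational rotation, and $I = \T$. In the other cases it is enough to show that $\deg B \ge 2$ and $J(B) = \T$, since then some iterate of $B$ maps $I$ onto $\T$. This is clear for an attracting basin.

For a parabolic basin, conjugate $B$ to a map of the upper half-plane with the Denjoy--Wolff point at infinity. It has the form $w\mapsto \alpha w+\beta+O(1/w)$, with $\alpha\ge1$ and $\beta\in\R$. The basin contains a petal on which $f$ is conjugate to $w \mapsto w+1$ on a right half-plane. So the hyperbolic distance between consecutive points of an orbit tends to $0$. This excludes $\alpha > 1$. It also excludes $\alpha = 1$, $\beta\ne0$, since in that case the imaginary parts along an orbit stay bounded. Thus $\deg B \ge 2$, and the Denjoy--Wolff point is parabolic with at least two petals. The Fatou set of $B$ is therefore disconnected, which forces $J(B) = \T$.

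By Step~1, there is $R > 1$ such that $\psi$ is holomorphic on a disc containing $\D(0,R)$ and $B(\D(0,R))$, and
\begin{equation}\label{eq:semi}
\psi\circ B = f\circ\psi \qquad \text{on } \D(0,R).
\end{equation}
In the Siegel case, it follows that the iterates of $f$ are uniformly bounded near $\psi(\T) \subset J(f)$, which is impossible. So $U$ is a basin.

\medskip\noindent
\emph{Step 2: continuation of $\psi$.}
This step follows \cite[Lemma~9.1]{Bro65}. Let $W = \C\setminus\overline\D$ in the attracting case and $W = \clC\setminus\overline\D$ in the parabolic case. On $\clC\setminus\D(0,R)$, the iterates of $B$ converge uniformly to a point outside $W$. Hence for every compact set $X\subset W$ we have $B^{-n}(X)\subset\D(0,R)$ for all large $n$. In particular, there is an open disc $\Delta \subset W$ with $B^{-n}(\Delta)\subset\D(0,R)$ for all $n\ge0$.

Let $G \supset \Delta$ be a domain with compact closure in $W$, and take $n$ with $B^{-n}(G)\subset\D(0,R)$. For $z\in G$ consider the numbers
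\[
f^n(\psi(y)), \qquad y\in B^{-n}(z),
\]
listed with multiplicity. Their elementary symmetric functions are holomorphic in $z$. For $z\in\Delta$, all these numbers equal $\psi(z)$, by \eqref{eq:semi}. By the identity theorem, they coincide for every $z\in G$, and so they define a holomorphic function on $G$ that agrees with $\psi$ on $\Delta$. Exhausting $W$ by such domains $G$, we extend $\psi$ to a holomorphic function from $\overline\D\cup W$ to $\C$.

In the parabolic case, $\psi$ is then holomorphic on $\clC$ and hence constant, which is false. In the attracting case, $\psi$ is entire, and \eqref{eq:semi} holds away from the poles of $B$. A finite pole of $B$ would make $\psi$ bounded near infinity. Therefore $B(z) = cz^k$, with $|c| = 1$ and $k\ge2$.

\medskip\noindent
\emph{Step 3: the monomial case.}
We use roots of unity as in \cite[Appendix]{BKMPZ}. The closed set $\psi^{-1}(J(f))$ is completely invariant under $B$. So it is invariant under multiplication by the roots of unity of order $k^n$ for all $n$, and hence under all rotations about $0$.

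Suppose $\psi(z_0)\in U$ for some $z_0$ with $|z_0| > 1$. Then $\psi$ maps the circle $|z| = |z_0|$ into $\mathcal F(f)$, and so into $U$. Since $U$ is bounded and invariant, the maximum principle shows that the functions $f^n\circ\psi$ are uniformly bounded on $\D(0,|z_0|)$. This contradicts $\psi(\T)\subset J(f)$. Thus $\psi^{-1}(U) = \D$, and $\psi$ takes each value in $U$ exactly once. By Picard's theorem, $\psi$ is affine. Then $f = \psi\circ B\circ\psi^{-1}$ is a polynomial, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\rm C(b)]
Suppose $\bd U\subset Z = \{z \in \C: P(z,\bar z) = 0\}$, where $P$ is a non-zero polynomial in two variables. Apart from finitely many points, $Z$ is locally a regular analytic arc. Since $U$ is simply connected, $\bd U$ contains a non-degenerate continuum. Hence there is a univalent map $g\colon\D\to\C$ with
\[
g^{-1}(Z) = g^{-1}(\bd U) = (-1,1).
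\]
At least one of the two half-discs is mapped into $U$, and we may assume it is the upper one. By part~(a), $U$ is a Baker domain.

For each $n$, the function
\[
t\mapsto P\Big(f^n(g(t)),\ \overline{f^n(g(\bar t))}\Big)
\]
is holomorphic on $\D$. It vanishes on $(-1,1)$, because $f^n(\bd U)\subset\bd U$, so it vanishes identically. For $t$ in the lower half-disc, the second argument of $P$ tends to infinity locally uniformly as $n\to\infty$. Let $\Lambda \subset \clC$ be the finite set consisting of $\infty$ and the zeros of the leading coefficient of $P$ with respect to the second variable. Then the spherical distance from $f^n(g(t))$ to $\Lambda$ tends to $0$, locally uniformly on the lower half-disc. By Montel's theorem, $g$ maps this half-disc into $\mathcal F(f)$.

Consequently, $J(f)\cap g(\D)$ is the open arc $g((-1,1))$. This contradicts Proposition~\ref{prop:facts}(e).
\end{proof}

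\end{document}
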